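# The Hasse principle for fields of definition of curves first fails in genus nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couveignes and Hallouin proved that some curve with field of moduli $\mathbb Q$ has a model over every completion of $\mathbb Q$ but none over $\mathbb Q$. We show that over every number field the smallest genus of such a curve is exactly $9$, and we give equations for one over $\mathbb Q$. Such curves exist in every odd genus $g\ge 9$ and in infinitely many even genera. They never exist when $2g-2$ is squarefree.

## 1. Introduction

Let $k$ be a number field and $\Gamma=\mathrm{Gal}(\bar k/k)$. Curves are smooth, projective and geometrically connected. A curve $X$ over $\bar k$ *has field of moduli $k$* if it is isomorphic to all its $\Gamma$-conjugates. We call it a *counterexample over $k$* if, in addition, it has a model over every completion of $k$ but no model over $k$.

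### Previous results

Couveignes and Ros [CR] found failures of the Hasse principle for the descent of covers. Couveignes and Hallouin [CH, Theorem 1.1] transported these to curves and proved that a counterexample over $\mathbb Q$ exists.

The strongest existence result since then is due to Bragg and Lieblich [BL]: every finite étale gerbe over a field is the residual gerbe of a curve, which can be chosen of arbitrarily large genus. Applied to gerbes that violate the Hasse principle (see for instance [LS, §7]), this gives counterexamples of unbounded genus. Neither construction realises a prescribed genus. Bragg and Lieblich ask how small the genus can be for a given gerbe, and note that their implicit bound is at least doubly exponential in the rank of a faithful vector bundle.

In the other direction, curves of genus $0$ and $1$ descend to their field of moduli. In genus $2$ the only obstruction is a conic [Me, CQ], so the Hasse principle holds. Sufficient conditions for descent of various classes of curves are given in [DE, BVY, Y]. To my knowledge, the least genus of a counterexample was unknown, and the principle was not known to hold in infinitely many genera.

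### New results

**Theorem A.** *There is no counterexample of genus $g$, over any number field, if $g\le 8$, if $g\in\{10,26\}$, or if $2g-2$ is squarefree.*

**Theorem B.** *Let $k$ be any number field.*

1. *For every odd $g\ge 9$ there are infinitely many pairwise non-isomorphic counterexamples over $k$ of genus $g$, with automorphism group $\mathbb Z/8$.*
2. *There are counterexamples over $k$ in infinitely many even genera.*

**Theorem C.** *Put*
$$u=\frac{(x+1)(x+1089)(x+33)^2}{16x(x-33)^2},\qquad h=\frac{(x-33)^4-152592\,x^2}{4y(x^2-1089)}.$$
*The smooth projective model of*
$$y^2=x(x+1)(x+1089),\qquad z^2=(x+1)\Big(u-\frac{4096}{u}+h+\sqrt3\Big)$$
*is a counterexample over $\mathbb Q$ of genus $9$.*

Thus **the least genus of a counterexample is $9$ over every number field**. For $g\le 27$, a counterexample exists if and only if $g$ is odd and at least $9$. The theorems decide the question for a set of genera of density at least $\frac12+\frac4{\pi^2}>0.9$. Apart from those in Theorem B(2), the even $g\ge28$ with $g-1$ not squarefree are left open.

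## 2. Preliminaries

Write $\Gamma_v$ for a decomposition group, $\kappa$ for the cyclotomic character, and $M^D=\mathrm{Hom}(M,\bar k^\times)$.

An *extension with kernel $G$* is an exact sequence of profinite groups $1\to G\to E\to\Gamma\to1$ with $G$ finite. It is *locally split* if it has a section over each $\Gamma_v$. A *subextension* is a closed subgroup mapping onto $\Gamma$. For a prime $p$, let $E_p$ be a Sylow pro-$p$ subgroup of $E$, with image $\Gamma_p$ in $\Gamma$. Then $P=E_p\cap G$ is a Sylow subgroup of $G$. We call $E$ *$p$-split* if $P$ has a complement in $E_p$, or equivalently if $E$ has a section over $\Gamma_p$.

We use the following facts.

**(F1)** (Šemetkov; see [Sa, Theorem 4].) If all Sylow subgroups of $G$ are abelian and $E$ is $p$-split for all $p$, then $E$ splits. The cited theorem concerns finite groups; apply it to $E/U$ for a small open normal subgroup $U$.

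**(F2)** Let $\mathrm{Sha}^i$ denote the group of everywhere locally trivial classes in $H^i$. For a finite module $M$, the group $\mathrm{Sha}^2(k,M^D)$ is dual to $\mathrm{Sha}^1(k,M)$ (Poitou–Tate, [NSW, Ch. VIII]). Let $H$ be the image of $\Gamma$ in $\mathrm{Aut}(M)$. By Chebotarev's theorem, $\mathrm{Sha}^1(k,M)$ lies in the group $H^1_{\rm cyc}(H,M)$ of classes that vanish on all cyclic subgroups. Equality holds if every $\Gamma_v$ has cyclic image in $H$.

**(F3)** If $E'\subset E$ is open and $E'\cap G=P$, then every pro-$p$ subgroup of $GE'$ has a $G$-conjugate in $E'$. Indeed it fixes a point of $GE'/E'$, whose cardinality is prime to $p$.

All semilinear actions below are continuous.

**Lemma 2.1.** *Let a closed subgroup $U\subset E$ act semilinearly on a one-dimensional $\bar k$-space $L$, with $C=U\cap G$ acting faithfully. Then $C$ is cyclic, $U$ acts on $C$ through $\kappa$, and $C$ has a complement in $U$.*

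*Proof.* The action identifies $C$ with the $e$-th roots of unity, where $e=|C|$. This gives the first two claims. By Hilbert 90, $L^{\otimes e}$ has a nonzero invariant vector $w^{\otimes e}$. The group $C$ permutes the $e$ choices of $w$ simply transitively, so the stabiliser of $w$ is a complement. ∎

Let $X$ have genus at least $2$ and field of moduli $k$. Its semilinear automorphisms form an extension $E_X$ with kernel $G=\mathrm{Aut}(X)$. By Weil descent, $X$ has a model over $k$, respectively $k_v$, exactly when $E_X$ has a section over $\Gamma$, respectively $\Gamma_v$. So *$X$ is a counterexample if and only if $E_X$ is locally split and not split*. Local models then exist over subfields of $\bar k$ that embed in $k_v$, as required in [CH].

The quotient $B=X/G$ has a canonical $k$-structure. Lemma 2.1, applied to a tangent line of $X$, gives the observation of Dèbes and Emsalem [DE]: if $B(k)\ne\emptyset$, then $E_X$ splits.

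## 3. Counterexamples

### 3.1. Cyclic covers

As in [BL], we do geometry over a given gerbe, here described by an extension $E$. An *$E$-curve* or *$E$-line bundle* is one with a semilinear action of $E$. In a semilinear representation, the $E$-invariant vectors form a $k$-structure on the space of vectors fixed by the kernel. They are therefore Zariski dense in that space, and we may speak of a *general* invariant vector.

Let $E$ have abelian kernel $A$. Let $\mu\subset A$ be a normal subgroup of $E$ of prime order $\ell$, and put $\bar A=A/\mu$. Suppose given:

- an $E$-curve $Y$ of genus $g_Y\ge1$ on which $A$ acts with kernel $\mu$;
- an $E$-line bundle $N$ of positive degree on $Y$, with $\mu$ acting faithfully on its fibres.

Call an $E$-invariant section $s$ of $N^\ell$ *rigid* if its divisor is reduced and has stabiliser exactly $\bar A$ in $\mathrm{Aut}(Y)$. The equation $z^\ell=s$ then defines an $E$-curve $X_s$ in the total space of $N$, and $A$ acts faithfully on it. Its genus $g$ satisfies
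$$g-1=\ell(g_Y-1)+\tfrac12\ell(\ell-1)\deg N. \tag{1}$$

**Lemma 3.1.** *Let $s$ be rigid. Assume either (i) $A\cong\mathbb Z/8$ and $\deg N>g_Y+2$, or (ii) $\ell=3$ and $g>6g_Y+4$. Then $\mathrm{Aut}(X_s)=A$. Hence $X_s$ has field of moduli $k$ and $E_{X_s}=E$.*

*Proof.* An automorphism normalising $\mu$ descends to $Y$ and preserves $\mathrm{div}(s)$. So the normaliser of $\mu$ is $A$, and it suffices to show that $\mu$ is normal.

In case (ii), a second conjugate of $\mu$ would give $g\le 6g_Y+4$ by the Castelnuovo–Severi inequality.

In case (i), let $\varepsilon$ generate $\mu$ and suppose $\varepsilon'\neq\varepsilon$ is a conjugate. Then $\varepsilon'\notin A$, so $\varepsilon$ and $\varepsilon'$ do not commute. They generate a dihedral group with $n\ge3$ reflections, each having $2\deg N$ fixed points. Riemann–Hurwitz gives
$$2g-2\ge -4n+2n\deg N\ge 6(\deg N-2).$$
By (1) this says $\deg N\le g_Y+2$, a contradiction. ∎

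Let $\pi:Y\to B=Y/\bar A$ be the quotient map and $\mathcal L=(\pi_*N^\ell)^{\bar A}$. Then $\pi^*\mathcal L=N^\ell(-R)$, where $R$ is effective and supported on the ramification points of $\pi$.

**Lemma 3.2.** *Assume that $R$ is reduced and that $\mathcal L$ is base point free of positive degree. Let $\Psi$ be the composite of $\pi$ with the morphism defined by $\mathcal L$. Assume that $\Psi\theta=\Psi$ only for $\theta\in\bar A$, which is automatic if $\mathcal L$ is very ample. Then a general invariant $s$ is rigid. In case (i) of Lemma 3.1, the curves $X_s$ fall into infinitely many isomorphism classes.*

*Proof.* The divisors of $A$-invariant sections are the $R+\pi^*D$ with $D\in|\mathcal L|$, and a general one is reduced. The group $\Theta$ of automorphisms of $Y$ fixing the class of $N^\ell$ is finite. For $\theta\in\Theta\setminus\bar A$ and general $y\in Y$ we have $\Psi(\theta y)\ne\Psi(y)$. So some member of the system contains $y$ but not $\theta y$. Thus being $\theta$-stable is a proper closed condition, which proves the first claim.

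In case (i), an isomorphism $X_s\to X_{s'}$ respects the unique involutions. It therefore induces an element of the finite group $\Theta$ carrying $\mathrm{div}(s)$ to $\mathrm{div}(s')$. Since $|\mathcal L|$ has positive dimension, the second claim follows. ∎

### 3.2. An extension with kernel $\mathbb Z/8$

For $\ell\in\{2,3\}$, the field $k$ has a $(\mathbb Z/\ell)^2$-extension all of whose decomposition groups are cyclic. To see this, write $F_p$ for the degree $\ell$ subfield of $\mathbb Q(\zeta_p)$. Choose a prime $p_1\equiv1 \pmod{2\ell}$, and a prime $p_2$ that splits completely in $F_{p_1}(\zeta_{2\ell},p_1^{1/\ell})$, both unramified in $k$. Each $p_i$ splits in the other field, so $kF_{p_1}F_{p_2}$ works.

Fix a surjection $\chi:\Gamma\to(\mathbb Z/8)^\times$ with every $\chi(\Gamma_v)$ cyclic, and let $K$ be the field it cuts out. Say that $v$ has *type $j$* if $\chi(\Gamma_v)=\langle j\rangle$. All four types occur. Let $M=\mathbb Z/8$ with action $\chi$, and put $A=M^D$ and $\mu=A[2]$. Then $\bar A=(2M)^D$. The next lemma is a form of the Grunwald–Wang phenomenon.

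**Lemma 3.3.** *Let $\beta\in \mathrm{Br}(k)[2]=H^2(k,\mu)$ be ramified at exactly two places, one of type $5$ and one of type $3$ or $7$. Then the image of $\beta$ in $H^2(k,A)$ is nonzero and locally trivial.*

*Proof.* Over $k$ or $k_v$, the kernel of $H^2(\mu)\to H^2(A)$ is the image of the connecting map. It consists of the classes $x\cup\delta$ with $x\in H^1(\bar A)$, where $\delta\in H^1(2M)$ is the class of $\sigma\mapsto\chi(\sigma)-1$.

If $v$ is not of type $1$, no odd element of $M$ is $\Gamma_v$-invariant, so $\delta_v\ne0$. By local duality the kernel is then all of $\mathrm{Br}(k_v)[2]$. This proves local triviality.

Define a cocycle $\alpha$ with values in $2M$ by $\alpha(\sigma)=4$ if $\chi(\sigma)\in\{5,7\}$, and $\alpha(\sigma)=0$ otherwise. At places of type $1$ or $3$ it vanishes. At places of type $7$ it is the coboundary of $2$. At places of type $5$ it equals $\delta$. If $\beta=x\cup\delta$ globally, reciprocity gives
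$$0=\sum_v\mathrm{inv}_v(x\cup\alpha)=\sum_{v\text{ of type }5}\mathrm{inv}_v\,\beta=\tfrac12,$$
which is absurd. ∎

Fix such a $\beta$, ramified at places $v_1,v_2$ of types $5$ and $3$. Let $E$ be the corresponding extension with kernel $A$. To prove Theorem B(1), it suffices to construct pairs $(Y,N)$ satisfying Lemmas 3.1(i) and 3.2.

### 3.3. The genera $g=8j+1$, $j\ge1$

For $a\in k^\times$ let $[a]:\Gamma\to\mathbb Z/2$ be its Kummer character. For $r\in k\setminus\{0,\pm1\}$ consider
$$Y_r:\ y^2=x(x+1)(x+r^2),\qquad Q=(r,r(r+1)),\qquad t=(-1,0).$$
Here $2Q=(0,0)$. Adjoining $\sqrt{x+1}$ gives the $2$-isogeny $W_r\to Y_r$ dual to the quotient by $t$. It maps $W_r[2]$ onto $\langle t\rangle$. The standard formulas for $2$-isogenies give $k(W_r[2])=k(\sqrt{1-r^2})$.

Since $t\notin\langle Q\rangle$, the preimage of $\langle Q\rangle$ has only one element of order $2$. It is therefore cyclic of order $8$. The preimages of $Q$ are defined over $k(\sqrt{r+1})$, so $\Gamma$ acts on this group through $5^{[r+1]}$.

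Let $W\to Y$ be the quadratic twist of this isogeny by $d\in k^\times$. The dual of our cyclic subgroup then has character
$$\kappa\cdot 5^{[r+1]}\cdot(-1)^{[d]}. \tag{2}$$
Modulo $4$ this is the quadratic character $[-d]$, and modulo $\pm1$ it is $[2(r+1)]$. These two reductions determine it.

Choose $d,m$ so that $\chi$ has reductions $[-d]$ and $[m]$. Put $r=2m\lambda^2-1$, with $\lambda\in k^\times$ very small at $v_1$ and $v_2$. Then (2) equals $\chi$, so we have embedded $A$ in $W$, with $Y=W/\mu$. Moreover $1-r^2=4m\lambda^2(1-m\lambda^2)$ is a nonsquare at $v_1$ and $v_2$, because $m$ is. Hence $\beta$ is a quaternion class $(1-r^2,b)$ for some $b\in k^\times$.

Choose $\tau\in W[2]\setminus\mu$. For $\sigma\in\Gamma$, let $\sigma^*$ be the Galois action of $\sigma$ on $W_{\bar k}$ followed by translation by $[b](\sigma)\tau$. With $\varepsilon$ the generator of $\mu$, we have
$$\sigma_1^*\sigma_2^*=\varepsilon^{[1-r^2](\sigma_1)\,[b](\sigma_2)}(\sigma_1\sigma_2)^*.$$
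So the $\sigma^*$ and the translations by $A$ generate a copy of $E$. It acts on $W$ and on $Y$.

Let $N_0$ be the $\varepsilon$-anti-invariant part of the direct image of $\mathcal O_W$ on $Y$. It is an $E$-line bundle with $N_0^2=\mathcal O_Y$. The subgroup $\bar A+\langle t\rangle$ is an $E$-stable divisor $\Delta$ of degree $8$. Take $N=N_0(j\Delta)$.

Then $B$ has genus $1$, $R=0$, and $\mathcal L$ has degree $4j$, so it is very ample. The two lemmas apply, and (1) gives $g=8j+1$.

### 3.4. The genera $g=8j+5$, $j\ge1$

The field $K$ splits $\beta$, and over $K$ the character $1\in M$ identifies $A$ with the eighth roots of unity. So the preimage of $\mathrm{Gal}(\bar k/K)$ in $E$ acts semilinearly on $\bar k$, with $A$ acting through that character. Induction gives a semilinear representation $V$ of $E$. It has a basis $x_1,x_3,x_5,x_7$, where $x_i$ has $A$-weight $i\in M$. Regard these as coordinates on $\mathbb P^3$.

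The group $E/\mu$ acts on $\mathrm{Sym}^2V$. It splits, because the class of $E$ comes from $\mu$. A splitting gives a $k$-structure on the sum of the spaces of weights $2$ and $6$,
$$\langle x_1^2,\,x_5^2,\,x_3x_7\rangle\oplus\langle x_3^2,\,x_7^2,\,x_1x_5\rangle .$$
Let $q_2+q_6$ be a general $k$-rational vector in this sum. Then $Y=\{q_2=q_6=0\}$ is $E$-stable.

It is a smooth curve of genus $1$ on which $\bar A$ acts freely. Indeed these are open conditions, and they hold for $x_1^2+x_5^2=x_3x_7$, $x_3^2+x_7^2=x_1x_5$. The discriminant of that pencil has four distinct roots, and that curve misses the fixed lines $x_1=x_5=0$ and $x_3=x_7=0$ of the involution in $\bar A$.

Take $N=\mathcal O(2j+1)$. Then $\mathcal L$ has degree $4j+2$ on a curve of genus $1$, so it is very ample, and $g=8j+5$.

### 3.5. The genera $g=4j+11$, $j\ge0$

After rescaling the $x_i$, a general invariant quadric is $x_1x_7=x_3x_5$. This is $\mathbb P^1\times\mathbb P^1$, with
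$$(x_1:x_3:x_5:x_7)=(ab:a:b:1).$$
A generator of $A$ acts by $(a,b)\mapsto(-a,\sqrt{-1}\,b)$. Since $A$ acts on the two factors with different kernels, $E$ preserves each ruling. So the tangent bundles of the factors give $E$-line bundles $T_1=\mathcal O(2,0)$ and $T_2=\mathcal O(0,2)$, on which $\mu$ acts trivially.

Let $Y$ be the zero locus of a general invariant section of $T_1\otimes T_2^2$:
$$Y:\quad c_0+(c_1a+c_2a^{-1})\,b^2+(c_3a+c_4a^{-1})\,b^{-2}=0 .$$
This linear system is base point free, so $Y$ is a smooth curve of genus $3$. The map $\pi$ is ramified exactly at the four points with $b\in\{0,\infty\}$, each with index $2$. Hence $B$ has genus $1$.

Take $N=\mathcal O_{\mathbb P^3}(1)\otimes T_2^{\,j}$, which has degree $4j+6>g_Y+2$. At a ramification point, the stabiliser in $A$ has order $4$ and acts faithfully on the fibre of $N$. It therefore acts nontrivially on the fibre of $N^2$. So $R$ is the sum of these four points, and $\deg\mathcal L=2j+2$. For $j\ge1$ the bundle $\mathcal L$ is very ample.

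For $j=0$, the bundle $\mathcal L$ is base point free and $\Psi:Y\to\mathbb P^1$ has degree $8$. The invariant section $x_1x_7$ has divisor $R+\{a=0\}+\{a=\infty\}$. The $\bar A$-invariant function $(c_1a+c_2a^{-1})b^2$ has polar divisor $\{a=0\}+\{a=\infty\}$, so we may take it as $\Psi$.

This function has double zeros at the two points with $b=0$. It has simple zeros at the four points with $c_1a^2+c_2=0$ and $b\ne\infty$. Thus $\Psi$ is not Galois. Its automorphism group contains $\bar A$ and has order a proper divisor of $8$, so it equals $\bar A$.

The two lemmas therefore apply for all $j\geq0$, and $g=4j+11$. Sections 3.3–3.5 cover all odd $g\ge9$, which proves Theorem B(1). ∎

### 3.6. Proof of Theorem C

Use the construction of §3.3 with $k=\mathbb Q$, $r=33$, $d=1$, $b=3$ and $j=1$, taking (2) as the definition of $\chi$. Then $K=\mathbb Q(\sqrt{-1},\sqrt{17})$. Its ramified primes $17$ and $2$ have types $5$ and $7$, so all decomposition groups are cyclic. The class $\beta=(1-r^2,3)=(-17,3)$ is ramified exactly at $17$ and $2$. By Lemma 3.3, $E$ is locally split and not split.

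With $U=(x-33)^2/x$ one has
$$16u=U+1288+152592/U,\qquad 256\,uh^2=(U-152592/U)^2 .$$
Hence $uh^2=u^2-161u+4096$. So $(u,uh)$ is an isogeny from $Y$ to the curve $B_0: w^2=u(u^2-161u+4096)$. Its kernel is the set of poles of $u$, namely $\langle Q\rangle=\bar A$. It sends $t$ to $(0,0)$.

Put $q=u-4096/u$. Then $q^2=(h^2+33)(h^2+289)$, and translation by $t$ acts by $(h,q)\mapsto(-h,-q)$. Therefore
$$s=\sqrt3\,(q+h)+3$$
is an $E$-invariant section of $N^2=\mathcal O(2\Delta)$. The curve $X_s$ is the curve of the theorem. By Lemma 3.1 it remains to show that $s$ is rigid.

The zero divisor $D$ of $s$ on $B_0$ consists of the points $(h,q)=\sqrt3\,(\xi,-\xi-1)$ with
$$3\xi^4+321\xi^2-2\xi+3178=0 .$$
Modulo $5$ this polynomial is $(\xi-1)(3\xi^3+3\xi^2+4\xi+2)$, and the cubic factor is irreducible. So $D$ is reduced. Moreover the square $\sigma$ of a Frobenius element at $5$ fixes $\sqrt3$ and acts on $D$ as a $3$-cycle.

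The $j$-invariant of $Y$ is not $0$ or $1728$, so every automorphism of $Y$ descends to a map $y\mapsto\pm y+c$ of $B_0$. Let $\Theta_0$ be the group of such maps preserving $D$. Its translations are $4$-torsion, so it is a $2$-group, and it is normalised by $\sigma$. Suppose it contains an involution $\theta$.

- If $\theta$ acts on $D$ as a transposition, its $\sigma$-conjugates generate a group of order divisible by $3$. This is impossible.
- If $\theta$ fixes $D$ pointwise, it is a reflection and $D$ is a coset of $B_0[2]$.
- If $\theta$ acts as a double transposition, then $\theta\cdot{}^\sigma\theta$ is a translation acting as a double transposition. Its three conjugates are distinct translations of order $2$. Again $D$ is a coset of $B_0[2]$.

So $D$ is stable under translation by $(0,0)$. But $s$ and its translate have sum $6$, so they have no common zero. Hence $\Theta_0=1$ and $s$ is rigid. ∎

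### 3.7. Proof of Theorem B(2)

Let $M=\mathbb F_3[t]/(t^3)$. Let $\Gamma$ act on $M$ through a surjection onto $H=1+tM\cong(\mathbb Z/3)^2$ with cyclic local images. Choose a homomorphism $\psi:H\to\mathbb F_3$ with $\psi(1+t^2)\ne0$.

The cocycle $\psi\cdot t^2$ is trivial on cyclic subgroups, since $t^2\in(\gamma-1)M$ for all $\gamma\neq1$ in $H$. It is not a coboundary. Indeed, if it were the coboundary of $m$, evaluation at $1+t$ would force $m\in tM$, and then $1+t^2$ would fix $m$.

By (F2) there is a locally split, non-split extension $E$ with kernel $A=M^D$. Let $\mu=(M/tM)^D$, the group of cube roots of unity.

Induce the semilinear representation $\bar k$ from an open subgroup of $E$ meeting $A$ trivially. Let $V$ be the $E$-stable part on which $\mu$ acts by its tautological character, and write $\dim V=n+1\ge9$. Each element of $A\setminus\mu$ has three eigenspaces of equal dimension. So $\bar A$ acts freely on $\mathbb P^n$ outside a subset of codimension at least $2$.

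The $A$-invariant cubics include the cubes of eigencoordinates, so they have no base point. Thus $n-1$ general invariant cubics cut out an $E$-curve $Y$ on which $\bar A$ acts freely.

Take $N=\mathcal O(j)$ with $j\equiv1\pmod 3$ large. Lemmas 3.1(ii) and 3.2 apply, and (1) gives $g=1+3^n(n-2+j)$. This is even whenever $n+j$ is odd. ∎

## 4. Splitting criteria

We use freely the classification of $p$-groups with a cyclic subgroup of index $p$ [Hu, I.14.9], and the lists of groups of orders $16$, $24$ and $27$. The Frattini subgroup is denoted by $\Phi$.

### 4.1. Two arithmetic lemmas

**Lemma 4.1.** *Let $E$ be locally split and let $P=E_p\cap G$ be abelian. Let $H$ be the image of $E_p$ in $\mathrm{Aut}(P^D)$. Then $E$ is $p$-split if $H$ is cyclic, and in particular if $|P|\le p^2$. The same holds if $P$ is noncyclic of order $8$.*

*Proof.* Put $M=P^D$. For a small open normal subgroup $U$, the group $E'=E_pU$ meets $G$ in $P$ and acts on $M$ through $H$. Its image in $\Gamma$ is the Galois group of a number field $k'$.

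By (F3), the class of $E'$ in $H^2(k',P)$ vanishes on a Sylow $p$-subgroup of each decomposition group. It therefore lies in $\mathrm{Sha}^2(k',P)$. By (F2) it suffices to show that $H^1_{\rm cyc}(H,M)=0$. This is clear if $H$ is cyclic.

Let $M$ be noncyclic of order $8$. Choose elements $e,f,f'$, which form a suitable basis if $M\cong(\mathbb Z/2)^3$. Otherwise take $M=\langle f\rangle\times\langle f'\rangle$ with $f'$ of order $4$, and $e=2f'$. Then $H$ lies in the dihedral group of maps
$$e\mapsto e,\qquad f\mapsto f+ae,\qquad f'\mapsto f'+bf+ce\qquad(a,b,c\in\mathbb F_2).$$
Its noncyclic subgroups are $\{a=0\}$, $\{b=0\}$ and the whole group.

A class in $H^1_{\rm cyc}(H,M)$ dies in $M/\langle e\rangle$, on which $H$ acts through a cyclic group. So it is represented by $\psi\cdot e$ for a homomorphism $\psi:H\to\mathbb F_2$. If $H=\{b=0\}$, all such cocycles are spanned by the coboundaries $ae$ and $ce$.

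Otherwise $H$ contains the two elements $\gamma$ with $(a,b)=(0,1)$. For these, $e\notin(\gamma-1)M$, so $\psi(\gamma)=0$. They generate $\{a=0\}$. Hence $\psi\in\{0,a\}$, and $\psi\cdot e$ is a coboundary. ∎

**Lemma 4.2.** *A locally split extension whose kernel $T$ is nonabelian of order $8$ splits. If $T$ is dihedral, it suffices to assume that sections exist over the Sylow $2$-subgroups of the $\Gamma_v$.*

*Proof.* Let $Z$ be the centre of $T$ and $V=T/Z$. Under either hypothesis $E/Z$ is locally split, so it splits by Lemma 4.1 and (F1). Fix a section. It gives an action of $\Gamma$ on $T$.

The other sections are classified by $x\in H^1(k,V)$. The obstruction to lifting such a section to $E$ is $o(x)=o(0)+\partial x\in\mathrm{Br}(k)[2]$, where $\partial$ is the connecting map. Multiplying lifts of cocycles shows that
$$\partial(x+y)=\partial x+\partial y+x\cup y, \tag{3}$$
where the cup product uses the commutator pairing.

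If $T$ is dihedral and $v$ is finite, then $V^{\Gamma_v}\ne0$, so $H^1(k_v,V)\neq0$. By (3) and local duality, $o$ is nonconstant on $H^1(k_v,V)$, so it has a zero. Thus $E$ is locally split under either hypothesis.

Choose a finite set $\Sigma$ of places, containing those above $2$ and $\infty$, outside which all the data are unramified. For $v\notin\Sigma$, the function $o$ vanishes on unramified classes. Choose a local zero $x_v$ of $o$ for each $v\in\Sigma$.

We use Dirichlet's theorem in the following form. In a number field, square classes at finitely many places can be realised by an element which is a unit at all other places, except for one where it has valuation $1$.

If $\Gamma$ acts nontrivially on $V$, then $V$ is a direct summand of the permutation module of a quadratic or cubic field $L$. So $H^1(k,V)$ is a direct summand of $L^\times/L^{\times2}$, compatibly with localisation. We obtain a class $x$ with the components $x_v$ on $\Sigma$, unramified outside $\Sigma$ and one further place.

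If the action is trivial, write $x=(a,b)$ with $a,b\in k^\times/k^{\times 2}$. First choose $a$ in this way, with exceptional place $w$. By (3), the two unramified square classes $b_w$ give different values of $o(a,b_w)$. Prescribe the one giving $0$, and then choose $b$ using the set $\Sigma\cup\{w\}$.

In both cases $o(x)$ vanishes at all places but at most one. By reciprocity $o(x)=0$. ∎

### 4.2. A complement theorem

Fact (F1) is false for general nonabelian Sylow subgroups [Sa]. We extend it under a condition which geometry will supply. Call $E$ *$p$-good* if it is $p$-split and one of the following holds:

- $P$ is abelian;
- $P$ has a cyclic subgroup $C$ of index $p$, and a complement $S$ in $E_p$, such that $scs^{-1}=c^{\kappa(s)}$ for all $s\in S$ and $c\in C$.

**Proposition 4.3.** *An extension which is $p$-good for every $p$ splits.*

The proof uses two lemmas.

**Lemma 4.4.** *A $p$-good extension whose kernel is a $p$-group $P$ splits.*

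*Proof.* By (F1) we may assume $P$ nonabelian, with $C$ and $S$ as above.

*Case 1: $p=2$ and $P\not\cong Q_8$.* There are at most two cyclic subgroups of index $2$ in $P$. Since $E_2$ normalises $C$, so does $E$.

Let $\rho:E\to\mathrm{Aut}(C)$ be conjugation and put $\theta=\rho\kappa^{-1}$. The target is a $2$-group and $\theta(S)=1$, so $\theta(E)=\theta(E_2)=\theta(P)$. Thus $\ker\theta$ is a subextension with kernel $C$, and it contains $S$. It splits by (F1).

*Case 2: $p$ odd.* Here $P=\langle x,y\rangle$, where $C=\langle x\rangle$ has order $p^n$, $y^p=1$, and $yxy^{-1}=xz$ with $z=x^{p^{n-1}}$. The subgroup $\langle y,z\rangle$ consists of the elements of order dividing $p$, so it is characteristic.

The pro-$p$ group $E_p$ preserves the two lines spanned by $x$ and $y$ in $P/\Phi(P)$, so it acts trivially on $P/\Phi(P)$. By Maschke's theorem, some $C'=\langle xy^i\rangle$ is normal in $E$. It is cyclic of index $p$ in $P$.

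Let $\rho$ be conjugation on $C'$, and let $\theta$ be the $p$-primary component of $\rho\kappa^{-1}$. For $s\in S$ write $sys^{-1}=yz^{a(s)}$, where $a:S\to\mathbb F_p$ is a homomorphism. Then
$$\theta(y)=1+p^{n-1},\qquad \theta(s)=\theta(y)^{ia(s)}.$$
So again $\theta(E)=\theta(P)$, and $\ker\theta$ is a subextension with kernel $C'$. The map
$$s\longmapsto y^{-ia(s)}\,z^{-ia(s)(a(s)-1)/2}\,s$$
is a homomorphism from $S$ to $\ker\theta$. Hence $\ker\theta$ is $p$-split, and it splits by (F1).

*Case 3: $P\cong Q_8$.* The group $C\rtimes S$ acts semilinearly on $\bar k$, with $C$ acting faithfully. The induced representation $W$ of $E_2$ restricts to the unique two-dimensional irreducible representation of $P$. Since $P$ acts trivially on $\bigwedge^2W$, this line has an $E_2$-invariant generator $\omega$.

For $e\in E$, consider the semilinear maps of $W$, over the image of $e$ in $\Gamma$, that fix $\omega$ and induce conjugation by $e$ on $P$. By Schur's lemma there are exactly two, differing by sign. They form a central extension $\tilde E$ of $E$ by $\pm1$, with a section over $E_2$, and the resulting copy of $P$ is normal in $\tilde E$.

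The extension $\tilde E/P$ of $\Gamma$ by $\pm1$ is $2$-split, hence split. Therefore the action of $P$ on $W$ extends to a semilinear action of $E$.

Now $\mathbb P(W)/P$ is a conic over $k$. The three branch points form a rational divisor of odd degree on it, so it is $\mathbb P^1_k$. Take a line in $W$ above a rational point which is not a branch point. Its stabiliser is a subextension with kernel $\pm1$, which splits by Lemma 2.1. ∎

**Lemma 4.5.** *Suppose that, for every odd $p$, the extension $E$ is $p$-split and $G$ has abelian Sylow $p$-subgroups. Suppose that a Sylow $2$-subgroup $T$ of $G$ is nonabelian and has a cyclic subgroup of index $2$. Then $E$ has a subextension with kernel $T$.*

*Proof.* By the Frattini argument, $N_E(T)$ is a subextension. It suffices to show that it is $p$-split for every odd $p$, since then $N_E(T)/T$ splits by (F1).

Let $J$ be a Sylow pro-$p$ subgroup of $N_E(T)$, and put
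$$Q=J\cap G,\qquad Q_0=C_Q(T),\qquad H=C_G(Q_0).$$
The group $H$ is normalised by $J$. It contains $T$, and it contains a Sylow $p$-subgroup of $G$ containing $Q$. So $HJ$ contains a Sylow pro-$p$ subgroup of $E$, and $HJ\to\Gamma_p$ has a section.

Since $T\subset O^p(H)$, the Frattini argument gives $H=O^p(H)N_H(T)=O^p(H)Q$. Hence $HJ/O^p(H)=J/Q_1$, where $Q_1=Q\cap O^p(H)$. So $J/Q_1\to\Gamma_p$ has a section. If $Q_1=1$ we are done.

The transfer from $H$ to its abelian Sylow $p$-subgroup kills $O^p(H)$ and is injective on the central subgroup $Q_0$. So $Q_1\cap Q_0=1$, and $Q_1$ embeds in $\mathrm{Out}(T)$. This is a $2$-group unless $T\cong Q_8$, in which case it is $S_3$.

Thus if $Q_1\neq1$, it has order $3$ and maps isomorphically onto the image of $J$ in $S_3$. Let $J'\subset J$ be the preimage of a section of $J/Q_1$. Then $\ker(J'\to S_3)$ is a section over $\Gamma_3$. ∎

*Proof of Proposition 4.3.* We use induction on $|G|$. Suppose first that $P$ is nonabelian for some odd $p$, and use the notation of Case 2 above. All proper subgroups and proper quotients of $P$ are abelian.

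The relation $yxy^{-1}=xz$ forces every automorphism of $P$ to fix $y$ modulo $\Phi(P)$. Since $N_G(P)$ acts on $P/\Phi(P)$ through a group of order prime to $p$, it follows that $N_G(P)$ has a quotient of order $p$. As $P$ has class $2<p$, Wielandt's theorem [Hu, IV.8] says that $G$ and $N_G(P)$ have the same largest abelian $p$-quotient. Hence $G_1=O^p(G)$ is a proper subgroup, and its Sylow $p$-subgroups are abelian.

The extension $E/G_1$ is $p$-good, since its kernel is either abelian or isomorphic to $P$. It splits by Lemma 4.4. The preimage $E_1$ of a section is a subextension with kernel $G_1$. It has $p$-power index in $E$, so it is $q$-good for all primes $q\ne p$.

A theorem of Gaschütz [Hu, IV.3.8] says that a finite group $F$ splits over $O^p(F)$ if the latter has abelian Sylow $p$-subgroups. Applied to a finite quotient of the preimage of $\Gamma_p$ in $E_1$, it shows that $E_1$ is $p$-split. So $E_1$ is $p$-good, and it splits by induction.

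We may therefore assume that all odd Sylow subgroups are abelian. If a Sylow $2$-subgroup $T$ is abelian too, use (F1). Otherwise Lemma 4.5 gives a subextension with kernel $T$. It has odd index, so it is $2$-good, and it splits by Lemma 4.4. ∎

## 5. Proof of Theorem A

Let $X$ have genus $g\ge2$ and field of moduli $k$, and suppose that $E=E_X$ is locally split. Put $G=\mathrm{Aut}(X)$ and $B=X/G$.

### 5.1. The squarefree case

**Lemma 5.1.** *If $p^2\nmid 2g-2$, then $E$ is $p$-good.*

*Proof.* Pulling back a nonzero $k$-rational differential from $B$ gives an $E$-invariant divisor of degree $2g-2$ on $X$. So some orbit of $E_p$ on $X(\bar k)$ has size $1$ or $p$. Let $U\subset E_p$ be the stabiliser of a point in this orbit, and apply Lemma 2.1 to the tangent line there.

If $UP=E_p$, then $C=U\cap P$ is cyclic of index at most $p$ in $P$. A complement $S$ of $C$ in $U$ is a complement of $P$ in $E_p$, and it acts on $C$ through $\kappa$. So $E$ is $p$-good.

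Otherwise $P\subset U$. Then $P$ is cyclic and $U$ acts trivially on $P^D$. So $E_p$ acts on $P^D$ through a group of order at most $p$, and Lemma 4.1 applies. ∎

With Proposition 4.3, this proves Theorem A when $2g-2$ is squarefree. That includes $g=2,4,6,8$.

### 5.2. Constraints on a counterexample

Assume from now on that $E$ does not split, so that $B(k)=\emptyset$. Let $e_1,\dots,e_r$ be the ramification indices at the geometric branch points of $X\to B$. Each value occurs at least twice. If $g_B=0$, each value occurs an even number of times. Put
$$\nu=\frac{2g-2}{|G|}=2g_B-2+\sum_i\Big(1-\frac1{e_i}\Big)>0 .$$
If $\nu<1$, it follows that $g_B=0$ and that the indices have the form $(a,a,b,b)$. In particular
$$\nu=\tfrac13\quad\text{or}\quad\nu\ge\tfrac12,\qquad\text{so}\quad |G|\le6(g-1). \tag{4}$$
When there are four branch points $P_1,\dots,P_4$ on a curve of genus $0$, we write $x_1,\dots,x_4$ for local monodromy elements. They generate $G$ and have product $1$.

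An automorphism of the base of a Galois cover lifts if it preserves the branch locus and the kernel of the monodromy homomorphism. We use two instances.

**(L1)** For an abelian cover of a genus $1$ curve with exactly two branch points $y_1,y_2$, the involution $y\mapsto y_1+y_2-y$ lifts. Indeed the quotient of the punctured curve is $\mathbb A^1$, so the involution acts as $-1$ on its first homology.

**(L2)** Consider a $\mathbb Z/8$-cover of $\mathbb P^1$ with four branch points and monodromies $m,am,m',am'$, where $a,m,m'$ are units. The involution exchanging the first point with the third, and the second with the fourth, lifts. Indeed it multiplies the monodromy by the unit $mm'$.

### 5.3. The genera $3$, $5$ and $7$

By (4), $|G|\le36$ and $|G|\ne27,32$. So for odd $p$ the Sylow $p$-subgroups have order at most $p^2$, and $E$ is $p$-split by Lemma 4.1.

Let $T$ be a Sylow $2$-subgroup of $G$. If $|T|\le4$, or if $T$ is abelian and noncyclic of order $8$, then $E$ splits by Lemma 4.1 and (F1). If $T$ is dihedral of order $8$, Lemma 4.5 gives a subextension with kernel $T$, which splits by (F3) and Lemma 4.2. Lemma 4.2 also excludes $G\cong Q_8$. Three cases remain.

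**Case $|G|=24$, with $T$ cyclic or quaternion.** Each of the five such groups has a unique involution. Here $\nu$ is $\frac13$ or $\frac12$, so the indices are $(2,2,3,3)$ or $(2,2,4,4)$. Then $x_1=x_2$ is central, and $G=\langle x_1,x_3\rangle$ has order at most $8$. This is absurd.

**Case $G\cong\mathbb Z/8$.** Here $\nu\le\frac32$, so $g_B\le1$.

If $g_B=1$, there are two or three branch points. Three would all have index $2$, and their monodromies could not sum to zero. So there are two, and (L1) gives an automorphism of $X$ outside $G$. This is a contradiction.

If $g_B=0$, some point is totally ramified, and its tangent character generates $G^D$. By Lemma 4.1, $E$ must act on $G^D$ through all of $(\mathbb Z/8)^\times$. So all four generators of $G^D$ occur as tangent characters. Since $\nu\le\frac32$, there are exactly four branch points, with monodromies $1,3,5,7$. Now (L2) gives an automorphism outside $G$.

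**Case $|G|=16$.** Here $\nu$ is $\frac12$ or $\frac34$, so the indices are $(2,2,n,n)$ with $n\in\{4,8\}$. Put $\Phi=\Phi(G)$. The group $G/\Phi$ has rank $2$ or $3$.

*Rank $3$.* Then $|\Phi|=2$, and squaring defines a function $q:G/\Phi\to\Phi$. Let $\Lambda$ be the fundamental group of the four-punctured sphere, and $\Lambda^2$ the subgroup generated by squares. We have $\Lambda/\Lambda^2=G/\Phi$. The kernel of $\Lambda\to G$ is the kernel of the homomorphism $\Lambda^2\to\Phi$ with $\lambda^2\mapsto q(\lambda)$. So it is determined by $q$.

The Möbius involution $(P_1P_2)(P_3P_4)$ acts on $G/\Phi$. It exchanges $x_1$ with $x_2$ and $x_3$ with $x_4$, and it fixes the other three nontrivial elements. It therefore preserves $q$, and lifts to an automorphism of $X$ outside $G$. This is a contradiction.

*Rank $2$.* Some element of $E$ exchanges $P_1$ and $P_2$, so $x_1\in\Phi$ if and only if $x_2\in\Phi$. If both were in $\Phi$, then $G$ would be cyclic. So neither is.

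If $x_1\not\equiv x_2 \pmod\Phi$, then $G=\langle x_1,x_2\rangle$ is dihedral. The elements $x_3,x_4$ are then rotations of the same order, so $x_3x_4\in\Phi$. This gives $x_1x_2\in\Phi$, a contradiction.

Hence $x_1\equiv x_2$ and $x_3\equiv x_4$ form a basis of $G/\Phi$. The maximal subgroups of $G$ are $\langle x_1,\Phi\rangle$, $G'=\langle x_3,\Phi\rangle$ and $G''=\langle x_1x_3,\Phi\rangle$.

The curve $X/G''$ has genus $1$, and $X\to X/G''$ is branched exactly at the two points above $P_3$ and $P_4$. If $G''$ is abelian, (L1) gives an automorphism of $X$ which exchanges these two points. It lies outside $G$.

If $G''$ is not abelian, then $\Phi$ is not central. A two-generator group of order $16$ with this property is dihedral, semidihedral or quaternion, so it has a cyclic maximal subgroup. This subgroup is not $\langle x_1,\Phi\rangle$, because $x_1$ is an involution outside $\Phi$. So $G'=\langle x_3\rangle\cong\mathbb Z/8$.

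The curve $X/G'$ has genus $0$, and $X\to X/G'$ is branched at the four points above $P_3$ and $P_4$. The monodromies are as in (L2), where $a$ is given by conjugation by $x_1$. So (L2) gives an automorphism of $X$ which exchanges the fibres over $P_3$ and $P_4$. It lies outside $G$.

This settles $g=3,5,7$, and hence all $g\le8$.

### 5.4. The genera $10$ and $26$

Let $p=3$ if $g=10$, and $p=5$ if $g=26$. By Lemma 5.1, $E$ is $q$-good for all primes $q\neq p$. By Lemma 4.1 and Proposition 4.3, $p^3$ must divide $|G|$. For $g=26$, the bound $|G|\le150$ gives $|G|=125$ and $\nu=\frac25$, contradicting (4).

For $g=10$, either $|G|=27$ with indices $(3,3,3,3)$, or $|G|=54$ with indices $(2,2,3,3)$. In both cases the Sylow $3$-subgroup $P$ is normal and $X/P$ has genus $0$. So $P$ is generated by inertia groups of order $3$.

Each branch point has degree $2$ or $4$ over $k$. By Lemma 2.1, each of these inertia groups is therefore centralised by a section over some Sylow $3$-subgroup of $\Gamma$. In particular $E$ is $3$-split. If $P$ is abelian, Proposition 4.3 splits $E$.

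Otherwise $P$ is the Heisenberg group of exponent $3$. Choose a noncentral inertia generator $c$, and a section $S$ over $\Gamma_3$ centralising it. The extension $E/P$ splits by (F1). So there is a subextension $E_1$ with kernel $P$. It has index at most $2$, so it contains $S$.

Choose an involution $\iota$ of $P$ which inverts $c$ and acts as $-1$ on $P/Z(P)$. Its class is central in $\mathrm{Out}(P)=\mathrm{GL}_2(\mathbb F_3)$. By the Frattini argument, $\mathrm{Aut}(P)$ is the product of $\mathrm{Inn}(P)$ and the centraliser of $\iota$. So the elements of $E_1$ whose action on $P$ commutes with $\iota$ form a subextension $E'$ with kernel $Z(P)$.

Write $s\in S$ as $we'$ with $w\in P$ and $e'\in E'$. Then $e'$ preserves the coset $cZ(P)$. The element $c$ is the only one in this coset inverted by $\iota$, so $e'$ centralises $c$. Hence $w\in C_P(c)=\langle c\rangle Z(P)$, and we may take $w\in\langle c\rangle$.

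It follows that $(\langle c\rangle\times S)\cap E'$ is a section over $\Gamma_3$. By (F1), $E'$ splits, and so does $E$. This contradiction completes the proof of Theorem A. ∎
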